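\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\H}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbf R}
\newcommand{\p}{\partial}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Second differences and discontinuities in optimal transport]{Second differences and discontinuities in optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCann and Rakshit showed that, inside the source domain, the closed discontinuity set of a Brenier map agrees with the support of its excess Monge--Amp\`ere measure: exactly in the plane, and up to an $\H^{n-1}$-null set in $\R^n$. Their proof invokes Mooney's partial regularity theorem and Caffarelli's interior regularity theory. We give a short, self-contained proof which needs neither. Mooney's theorem is replaced by Young's inequality for second differences followed by Chebyshev's inequality, and Caffarelli's theory by one volume comparison. The planar statement follows from the general argument.
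\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The optimal map for the quadratic cost between two densities on $\R^n$ is the gradient of a convex function \cite{Brenier}. For densities bounded above and below it is continuous when the target is convex, but it can jump otherwise \cite{C92}. McCann and Rakshit \cite{MR} recently located these jumps by means of the Monge--Amp\`ere mass of the potential that the transport does not account for. The purpose of this note is to prove their main theorem from the basic properties of convex functions.\\

We write $|A|$ for Lebesgue measure and $\H^k$ for Hausdorff measure. A convex function $w:\R^n\to\R$ has subdifferential $\p w$ and Monge--Amp\`ere measure $\M w(A):=|\p w(A)|$. Its second differences are
\[
\Delta_a w(x):=w(x+a)+w(x-a)-2w(x)\ge0 .
\]
We call $x$ a \emph{flat point} of $w$ if $\Delta_aw(x)=0$ for some $a\ne0$. Equivalently, $x$ lies in an open segment on which $w$ is affine.\\

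The setting is that of \cite{MR}. Fix bounded open sets $U,V\subset\R^n$ of unit volume, and a convex function $u:\R^n\to\R$ with $(\nabla u)_\#(1_U\,dx)=1_V\,dy$. Put
\[
\bar u(x):=\sup_{z\in U,\ p\in\p u(z)}\{u(z)+p\cdot(x-z)\},
\qquad
\mu:=\M\bar u-1_U\,dx .
\]
Thus $\bar u$ is the minimal convex extension of $u|_U$, and $\mu$ is the excess, or \emph{phantom}, measure. Let $\Sigma$ be the closure of the set where $\bar u$ is not differentiable.

We begin with a description of $\mu$, which shows in particular that $\mu\geq0$. Part (i) goes back to Caffarelli \cite{C92}. Part (ii) is a form of \cite[Theorem 1.1]{MR}, deduced there from \cite[Lemma 4.1]{McCann}. We reprove both.

\begin{thm}[Excess mass comes from slopes outside the target]\label{excess}
In the setting above:
\begin{enumerate}
\item[(i)] $\bar u$ is Lipschitz, and $\p\bar u(x)$ meets $\overline V$ for every $x\in\R^n$;
\item[(ii)] $\mu(A)=|\p\bar u(A)\setminus V|$ for every Borel set $A\subset\R^n$.
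\end{enumerate}
\end{thm}

The main result is \cite[Theorem 1.2]{MR}.

\begin{thm}[McCann--Rakshit: discontinuities and phantom mass]\label{main}
If $\H^n(\p V)=0$, then
\[
\spt\mu\subset\Sigma
\qquad\text{and}\qquad
\H^{n-1}\bigl((\Sigma\cap U)\setminus\spt\mu\bigr)=0 .
\]
When $n=2$, moreover, $\Sigma\cap U=\spt\mu\cap U$.
\end{thm}

The difficulty lies in the open set $U\setminus\spt\mu$, where $\det D^2\bar u=1$ in the Alexandrov sense. There the proof in \cite{MR} quotes three results. The first is Mooney's theorem that solutions are strictly convex outside an $\H^{n-1}$-null set \cite{Mooney}. The second is strict convexity in the plane, which originates with Alexandrov \cite{Al}. The third is Caffarelli's $C^{1,\alpha}$ regularity near points of strict convexity \cite{C90,C91,C92}. Mooney's proof in turn combines John's lemma, a volume bound for sections, an Alexandrov estimate for $u+\frac12|x|^2$, two lemmas on the decay of the axes of John ellipsoids, and a Vitali covering. The recent related estimates of Hu \cite{Hu} and of Chen, Li, Li, Liu and Wu \cite[Lemma 3.1]{CLLLW} also rest on his analysis of sections.

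Our proof uses none of these tools. It has two steps.

\emph{Flat points are $\H^{n-1}$-negligible} (Proposition \ref{flat}). If $q\in\p w(y)$ and $w^*$ is the Legendre transform of $w$, then Young's inequality gives
\[
\Delta_aw(y)+\Delta_bw^*(q)\ge2a\cdot b .
\]
So a small second difference of $w$ with a long step forces a large second difference of $w^*$ with a short step. By Chebyshev's inequality, the points where $\Delta_aw\le h$ for some $a$ of a given length carry Monge--Amp\`ere mass $O(h)$. On the other hand, the ball of radius $r$ about a flat point consists of such points, with $h=o(r)$. Counting balls finishes this step. Since a segment has positive length, there are no flat points at all when $n=2$.

\emph{Near any other point the solution is differentiable} (Lemma \ref{cap} and Proposition \ref{diff}). Such a point lies in a small section. At a corner inside that section, we could fit too many disjoint copies of one set of slopes into a convex set of controlled volume.

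As statements, Propositions \ref{flat} and \ref{diff} are special cases of the theorems of Mooney and Caffarelli respectively. The contribution here is their proofs, above all the first, which we have not found in the literature. Its Chebyshev step is a discrete relative of the bound of Carlier, Delalande and M\'erigot \cite[Theorem 2.1]{CDM} on the near-singular set of a convex function, applied here to the Legendre transform. In the second step, the ideas of tilting a supporting plane at an extreme point and of deriving regularity from the balance of sections are Caffarelli's \cite{C90,C91}. Our way of comparing masses is in the spirit of Jhaveri and Savin \cite{JS}.\\

All proofs are in Section \ref{proofs}, which ends with the extension to nonuniform densities. Section \ref{future} raises two questions about the method.

\section{Proofs of Theorems \ref{excess} and \ref{main}}\label{proofs}

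We use two textbook facts about a convex function $w:\R^n\to\R$. First, $\p w(x)$ is nonempty, compact and convex, it is a single point exactly when $w$ is differentiable at $x$, and
\begin{equation}\label{expansion}
w(x+z)=w(x)+\max_{p\in\p w(x)}p\cdot z+o(|z|)\qquad\text{as }z\to0 .
\end{equation}
See \cite[\S\S23, 25]{Rock}; the error is uniform in the direction of $z$ by Dini's theorem. Second, the slopes which are subgradients at more than one point form a Lebesgue null set, $\p w(A)$ is Lebesgue measurable for Borel $A$, and $\M w$ is a Borel measure \cite[\S1.1]{Gut}.

\subsection{Proof of Theorem \ref{excess}}

\begin{proof}
(i) Let $D$ be the set of $z\in U$ at which $\nabla u(z)$ exists and belongs to $V$. It has full measure in $U$, so it is dense in $U$. Define
\[
w(x):=\sup_{z\in D}\{u(z)+\nabla u(z)\cdot(x-z)\}.
\]
Since $V$ is bounded, $w$ is convex and Lipschitz. At any $x$, a limit of slopes along a maximizing sequence belongs to $\p w(x)\cap\overline V$. It remains to see that $w=\bar u$. We have $w\le\bar u\le u$, with equality on $D$ and hence on $U$. An affine function supporting $u$ at a point of the open set $U$ therefore supports $w$ there locally, and so globally. Thus $\bar u\le w$.

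(ii) Preimages in $U$ of null sets under $\nabla u$ are null. Hence for almost every $z\in U$, the slope $\nabla u(z)$ is a subgradient of $\bar u$ at $z$ and at no other point. For such $z$, we have $\nabla u(z)\in\p\bar u(A)$ if and only if $z\in A$. Therefore
\begin{equation}\label{balance}
|\p\bar u(A)\cap V|=|\{z\in U:\nabla u(z)\in\p\bar u(A)\}|=|A\cap U| .
\end{equation}
Subtracting this from $\M\bar u(A)=|\p\bar u(A)|$ gives (ii).
\end{proof}

\subsection{The Size of the Set of Flat Points}

In this subsection $w:\R^n\to\R$ is convex and $L$-Lipschitz, and $\Omega\subset B_R(0)$ is open. For $0<\ell\le1$ and $h>0$, consider the relatively closed subset of $\Omega$
\[
E(\ell,h):=\{y\in\Omega:\ \Delta_aw(y)\le h\text{ for some $a$ with }|a|=\ell\}.
\]

\begin{lem}[Almost flat points carry little mass]\label{weak}
We have
\[
\M w\bigl(E(\ell,h)\bigr)\le C\,h/\ell^{2},\qquad\text{where } C=2n^2(R+1)(2L)^{n-1}.
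\]
\end{lem}

\begin{proof}
The truncated Legendre transform $\varphi(q):=\max_{|x|\le R+1}\{q\cdot x-w(x)\}$ is convex and $(R+1)$-Lipschitz. Let $y\in E(\ell,h)$, with corresponding vector $a$, and let $q\in\p w(y)$. Then $\varphi(q)=q\cdot y-w(y)$, while for every $b\in\R^n$
\[
\varphi(q\pm b)\ge(q\pm b)\cdot(y\pm a)-w(y\pm a).
\]
Adding these two inequalities gives
\[
\Delta_b\varphi(q)\ge2a\cdot b-\Delta_aw(y)\ge 2a\cdot b-h .
\]
Set $\delta:=\sqrt n\,h/\ell$. Some coordinate of $a$ has $|a_i|\ge\ell/\sqrt n$, so one of $b=\pm\delta e_i$ has $a\cdot b\ge h$. Hence
\begin{equation}\label{large}
\sum_{i=1}^n\Delta_{\delta e_i}\varphi\ge h\qquad\text{on }\p w\bigl(E(\ell,h)\bigr)\subset[-L,L]^n .
\end{equation}

On a line parallel to $e_i$, with coordinate $s$, we can write $\Delta_{\delta e_i}\varphi=\psi(s+\delta)-\psi(s)$. Here $\psi$ is a first difference of $\varphi$ with step $\delta$, so $|\psi|\le(R+1)\delta$. The integral along the line telescopes:
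\[
\int_{-L}^{L}\bigl(\psi(s+\delta)-\psi(s)\bigr)\,ds
=\int_L^{L+\delta}\psi-\int_{-L}^{-L+\delta}\psi\le2(R+1)\delta^2 .
\]
The sum in \eqref{large} is nonnegative everywhere, and by Fubini's theorem its integral over $[-L,L]^n$ is at most $2n(R+1)(2L)^{n-1}\delta^2=Ch^2/\ell^2$. Chebyshev's inequality gives the claim.
\end{proof}

\begin{prop}[Flat points are negligible]\label{flat}
Suppose $\M w\ge\lambda\,dx$ in $\Omega$, with $\lambda>0$. Then the set $F$ of flat points of $w$ in $\Omega$ satisfies $\H^{n-1}(F)=0$. If $n=2$, it is empty.
\end{prop}

\begin{proof}
The set $F$ is the union over $\ell=1,\frac12,\frac13,\dots$ of
\[
F_\ell:=\{x\in\Omega:\ \Delta_{2a}w(x)=0\text{ for some $a$ with }|a|=\ell\}.
\]
Fix $\ell$, and take $x\in F_\ell$ with its vector $a$. For any $z$, the point $x+z\pm a$ is the midpoint of $x+2z$ and $x\pm2a$. Convexity and $\Delta_{2a}w(x)=0$ give $w(x+z+a)+w(x+z-a)\le w(x+2z)+w(x)$, that is,
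\begin{equation}\label{near}
\Delta_aw(x+z)\le w(x+2z)-2w(x+z)+w(x).
\end{equation}
By \eqref{expansion}, the right side is $o(|z|)$, since the first order terms cancel.

Given $\eps>0$, let $F_{\ell,k}$ consist of those $x\in F_\ell$ for which $B_{1/k}(x)\subset\Omega$ and the right side of \eqref{near} is at most $\eps|z|$ whenever $|z|<1/k$. These sets are closed, and they increase to $F_\ell$ as $k\to\infty$. For $r<1/k$, choose a maximal disjoint family of balls $B_r(x_1),\dots,B_r(x_N)$ centered in $F_{\ell,k}$. By \eqref{near} they all lie in $E(\ell,\eps r)$, so Lemma \ref{weak} yields
\[
\lambda N|B_1|\,r^n\le C\eps r/\ell^2 .
\]
By maximality, the balls $B_{2r}(x_j)$ cover $F_{\ell,k}$. Letting $r\to0$, we obtain $\H^{n-1}(F_{\ell,k})\le C'\eps$, with $C'$ independent of $k$ and $\eps$. Now let $k\to\infty$ and then $\eps\to0$. This gives $\H^{n-1}(F_\ell)=0$, and so $\H^{n-1}(F)=0$.

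Finally, if $F$ is nonempty then it contains an open segment. This is incompatible with $\H^1(F)=0$ when $n=2$.
\end{proof}

\subsection{Differentiability Near the Remaining Points}

The next lemma is the familiar fact that an extreme point of a convex set can be cut off by a small cap.

\begin{lem}[Points which are not flat lie in small sections]\label{cap}
Let $w:\R^n\to\R$ be convex, and suppose $x_0$ is not a flat point. For every $r>0$ there is an affine function $m$ with $x_0\in\{w<m\}\subset B_r(x_0)$.
\end{lem}

\begin{proof}
Translating and subtracting a supporting plane, we may assume $x_0=0$ and $w\ge0=w(0)$. No open segment in the convex set $\{w=0\}$ passes through $0$, so $\{w=0\}\setminus\{0\}$ is convex too. Thus $0$ lies outside the convex hull of the compact set $Y:=\{w=0\}\cap\p B_r$, and there is a vector $\xi$ with $1+\xi\cdot x<0$ on $Y$. On the compact set $\p B_r\cap\{1+\xi\cdot x\ge0\}$, the function $w$ is bounded below by a positive constant. So for small $\tau>0$, the function $m(x):=\tau(1+\xi\cdot x)$ satisfies $m<w$ on all of $\p B_r$. The convex set $\{w<m\}$ contains $0$ and misses $\p B_r$, so it lies in $B_r$.
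\end{proof}

\begin{prop}[No corners inside a bounded section]\label{diff}
Let $w:\R^n\to\R$ be convex, with $S:=\{w<0\}$ bounded. Suppose $\lambda\,dx\le\M w\le\Lambda\,dx$ in $S$, where $0<\lambda\le\Lambda<\infty$. Then $w$ is differentiable at every point of $S$.
\end{prop}

\begin{proof}
Suppose $w$ is not differentiable at some point of $S$. After a translation and a multiplication of $w$ by a positive constant, this point is $0$ and $w(0)=-1$. Put $M:=-\min w<\infty$. Since $\p w(0)$ is not a single point, we can choose a vector $e$ such that $\{q\cdot e:q\in\p w(0)\}$ is an interval of length one. Let $p\in\p w(0)$ maximize $q\cdot e$, and set $g(x):=w(x)+1-p\cdot x$. Then $g\ge0=g(0)$, and \eqref{expansion} gives $g(se)=o(s)$ as $s\downarrow0$. Fix an arbitrary integer $N\ge1$.

\emph{Step 1: a tilted section.} For $0<t<1$, let
\[
w_t:=tw+(1-t)g,\qquad S_t:=\{w_t<0\}.
\]
The function $w_t$ differs from $w$ by an affine function, so $\M w_t=\M w$. Also $w_t(0)=-t$, and $g\ge0$ implies $S_t\subset S$ and $w_t\ge-Mt$. Since $w_t(3Nte)/t\to-1$ as $t\to0$, we may fix $t$ so small that
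\[
b:=3Nte\in S_t .
\]

\emph{Step 2: a convex set of slopes.} Let
\[
Q:=\{q:\ q\cdot x\le t\text{ for all }x\in S_t\}.
\]
This set is convex. It contains $\p w_t(0)$, because $w_t(x)-w_t(0)<t$ on $S_t$. For $q\in Q$, the function $w_t(x)-q\cdot x$ equals $-t$ at $0$ and is at least $-t$ on $\p S_t$. Its minimum over $\overline{S_t}$ is therefore attained in the open set $S_t$. Thus $Q\subset\p w_t(S_t)$, and
\begin{equation}\label{upper}
|Q|\le\Lambda|S_t| .
\end{equation}

\emph{Step 3: a thin subset of comparable volume.} Let
\[
K:=\tfrac13(S_t+b),\qquad P:=\tfrac1{3M}\,\p w_t(K).
\]
Since $S_t$ is convex and contains $0$ and $b$, we have $K\subset S_t$. Hence
\begin{equation}\label{lower}
|P|\ge\lambda(9M)^{-n}|S_t| .
\end{equation}
For $y\in K$ and $x\in S_t$, the points $y+x/3$ and $y-b/3$ also lie in $S_t$, where $-Mt\le w_t<0$. So every $q\in\p w_t(y)$ satisfies $q\cdot x\le3Mt$ and $-q\cdot b\le3Mt$. In other words, $P\subset Q$ and $q\cdot b\ge-t$ on $P$. Since $b\in S_t$, we also have $q\cdot b\le t$ on $P$. Therefore
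\begin{equation}\label{slab}
P\subset Q\cap\bigl\{q:\ |q\cdot e|\le\tfrac1{3N}\bigr\}.
\end{equation}

\emph{Step 4: counting.} The set $\p w_t(0)$ is a translate of $\p w(0)$. It therefore contains points $q_1,\dots,q_N$ for which the numbers $q_j\cdot e$ are spaced $1/N$ apart. The sets $\frac12(P+q_j)$ lie in $Q$ by convexity, and they are pairwise disjoint by \eqref{slab}. Hence $N2^{-n}|P|\le|Q|$. By \eqref{upper} and \eqref{lower},
\[
N\le(18M)^n\Lambda/\lambda .
\]
This is a contradiction, since $N$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
On the open set $\R^n\setminus\Sigma$ the function $\bar u$ has only one subgradient at each point, and it lies in $\overline V$ by Theorem \ref{excess}(i). Part (ii) then gives $\mu(\R^n\setminus\Sigma)\le|\overline V\setminus V|=0$. Thus $\spt\mu\subset\Sigma$.

On the bounded open set $\Omega:=U\setminus\spt\mu$ we have $\M\bar u=dx$. Let $F$ be the set of flat points of $\bar u$ in $\Omega$, and take $x\in\Omega\setminus F$. Lemma \ref{cap} provides an affine function $m$ with $x\in\{\bar u<m\}\subset\Omega$. By Proposition \ref{diff}, applied to $\bar u-m$, the function $\bar u$ is differentiable throughout this open neighborhood of $x$. Hence $x\notin\Sigma$, and we have shown that
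\[
(\Sigma\cap U)\setminus\spt\mu\subset F .
\]
By Proposition \ref{flat}, the set $F$ is $\H^{n-1}$-null, and it is empty when $n=2$. In the latter case $\Sigma\cap U\subset\spt\mu$, which together with $\spt\mu\subset\Sigma$ gives the stated equality.
\end{proof}

\begin{rem}[Nonuniform densities]
The proof also covers the extension noted in \cite{MR}. Suppose $\nabla u$ transports a probability density $f$ on $U$ to a probability density $g$ on $V$, both bounded away from $0$ and $\infty$. Define $\mu:=\M\bar u-\rho\,1_U\,dx$, where $\rho:=f/(g\circ\nabla u)$. The argument for \eqref{balance} now gives $|\p\bar u(A)\cap V|=\int_{A\cap U}\rho\,dx$, so Theorem \ref{excess} still holds. On $U\setminus\spt\mu$ we have $\M\bar u=\rho\,dx$ with $\rho$ bounded away from $0$ and $\infty$. This is all that Propositions \ref{flat} and \ref{diff} require.
\end{rem}

\begin{rem}[A quantitative bound]
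The right side of \eqref{near} never exceeds $2L|z|$. So under the hypotheses of Proposition \ref{flat}, Lemma \ref{weak} gives, for every $r>0$,
\[
\bigl|\{y\in\Omega:\operatorname{dist}(y,F_\ell)<r\}\bigr|\le\frac{2CL}{\lambda\ell^2}\,r .
\]
\end{rem}

\section{Future Directions}\label{future}

Mooney's work contains two refinements which Theorem \ref{main} does not need, and which we have not derived from second differences.
\begin{itemize}
\item \textbf{Endpoints of segments:} Assuming only $\M w\ge\lambda\,dx$, \cite[Theorem 1.1]{Mooney} covers every point at which no supporting plane touches the graph in a single point. Such a point could be the endpoint of an affine segment without being flat. Is there a one-sided version of Lemma \ref{weak} which handles these points?
\item \textbf{Flat pieces of higher dimension:} By \cite[Remark 3.4]{Mooney}, the $k$-dimensional affine pieces form an $\H^{n-k}$-null set. Can this be obtained by taking second differences in $k$ directions at once?
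\end{itemize}

\end{document}
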